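\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\HN}{\mathcal{H}_N}
\newcommand{\W}{\mathbb{W}}
\newcommand{\ev}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[The Class of a Geometric Quantization]{A Direct Computation of
the Fedosov Class of a Geometric Quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
From integration by parts and the basic $L^2$ estimate for $\db$, I give
a short proof of Hawkins' formula for the class of the formal deformation
quantization derived from the geometric quantization of a compact
K\"ahler manifold.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}
Geometric quantization turns the functions on a compact K\"ahler manifold
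$\M$ into matrices, acting on the holomorphic sections of line bundles
$L_0\otimes L^{\otimes N}$. Expanding products of these matrices in
powers of $\hbar=1/N$ leads to a formal deformation quantization. Such an
object is determined up to equivalence by a cohomology class $\theta$, and
Hawkins \cite{haw} showed that in this case
\[
\theta=\frac{[\omega]}{2\pi\hbar}+c_1(L_0)+\tfrac12c_1(T\M).
\]

His argument compares two index theorems: the algebraic index theorem of
Fedosov and Nest--Tsygan, and his own for quantized vector bundles.
Karabegov and Schlichenmaier \cite{k-s} found a second route, for trivial
$L_0$ (see Charles \cite{cha} for general $L_0$). They identify the product
using the microlocal description of the Szeg\H o kernel and stationary
phase. They then apply a formula of Karabegov \cite{kar2}, which rests on
Deligne's description of $\theta$.

None of these tools is needed. If an expansion by bidifferential operators
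exists at all, then one integration by parts reveals how certain functions
multiply. These functions satisfy the canonical commutation relations, so
they identify the bundle of Taylor series with the Weyl bundle. The
curvature that defines $\theta$ can then be read off from their first
derivatives.

As in \cite{haw}, the statement to be proved concerns a deformation
quantization that is given as derived from a geometric quantization. I do
not reprove its existence, nor the corollary on traces in \cite{haw}.
Beyond the standard facts that make up the definition of $\theta$, the only
result that I quote and use is the $L^2$ estimate, Thm.~\ref{L2}.

Several ingredients are borrowed. The identities of Lemma~\ref{rules} are
those by which Karabegov \cite{kar1} characterizes products with separation
of variables, and they were established for the Toeplitz product in
\cite{k-s}. The integration by parts is Tuynman's \cite{tuy}. Regarding
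Taylor series as a Weyl bundle goes back to Nest and Tsygan
\cite{n-t1,n-t2}. That $\frac12c_1$ arises from a change of ordering is
familiar from \cite{b-d,neu}, and Fedosov connections of the shape
\eqref{shape} appear in the work of Chan, Leung, and Li \cite{c-l-l}. My
contribution is the short proof of Lemma~\ref{rules} and the direct passage
from there to the curvature.

\section{Geometric Quantization}
\label{geometric}
Fix a compact K\"ahler manifold $(\M,\omega)$ of complex dimension $n$, and
a Hermitian holomorphic line bundle $L$ with curvature $-i\omega$. Let $L_0$
be any holomorphic line bundle, with the inner product on sections given by
a smooth fiber metric and a smooth positive density. After rescaling the
metric, we may take the density to be $\omega^n/n!$. Write $\HN$ for the
space of holomorphic sections of $L_N:=L_0\otimes L^{\otimes N}$, and $\Pi$
for the orthogonal projection of $L^2(\M,L_N)$ onto $\HN$. The Toeplitz and
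geometric quantizations of a smooth function $f$ are the operators on $\HN$
\[
T_N(f):=\Pi f,\qquad Q_N(f):=T_N(f+\Delta f/2N).
\]
Clearly $\norm{T_N(f)}\le\sup|f|$. I allow $f$ to be a polynomial in
$\hbar$; in an operator, $\hbar$ always means $1/N$.

By a \emph{chart} I mean an open set $U$ with holomorphic coordinates $z^j$
and holomorphic frames of $L$ and $L_0$. Let $e^{-\phi}$ and $e^{-\phi_0}$ be
the squared lengths of the frames, so that
$\omega=i\partial\db\phi=i\phi_{j\bar k}\,dz^j\wedge d\bar z^k$, and put
$G:=\det(\phi_{j\bar k})$. Sections over $U$ become functions, and the inner
product becomes $\int s\bar t\,e^{-\Phi}d\lambda$, where $d\lambda$ is a
constant multiple of Lebesgue measure and
\begin{equation}
\Phi:=\hbar^{-1}\phi+\phi_0-\log G .
\label{Phi}
\end{equation}
A change of chart alters each term of $\Phi$ by a pluriharmonic function.
The form $i\partial\db\Phi$ is therefore global, and it exceeds $\omega$ when
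$N$ is large. This is the hypothesis of the Kodaira--H\"ormander estimate
(see \cite[Thm.~4.1]{dem}, regarding sections of $L_N$ as $(n,0)$-forms with
values in $L_N\otimes\det T\M$):

\begin{theorem}\label{L2}
If $i\partial\db\Phi\ge\omega$, then $\norm{u-\Pi u}\le\norm{\db u}$ for
every smooth section $u$ of $L_N$.
\end{theorem}

A well-known consequence is that
\begin{equation}
\norm{T_N(f)}\to0\quad\Longrightarrow\quad f=0
\qquad\text{for } f\in\C^\infty(\M).
\label{faithful}
\end{equation}
Here is the usual argument by peak sections \cite{tia}. Given $x\in\M$, take
a chart centered at $x$ with $\phi=|z|^2+O(|z|^3)$, and a cutoff function
$\chi$ of small support, equal to $1$ near $x$. As a section of $L_N$, it has
$\norm\chi^2\ge cN^{-n}$, while $\norm{\db\chi}$ and the norm of $\chi$
outside any neighborhood of $x$ decay exponentially. By Thm.~\ref{L2}, the
vectors $s=\Pi\chi/\norm\chi$, of norm at most $1$, satisfy
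$\langle T_N(f)s,s\rangle\to f(x)$.

\section{Formal Deformation Quantization}
\label{deformation}
A deformation quantization is an associative, $\co[[\hbar]]$-bilinear product
\[
f*g=\sum_{m\ge0}\hbar^mC_m(f,g)
\]
on $\C^\infty(\M)[[\hbar]]$, with unit $1$, in which the $C_m$ are
bidifferential operators, $C_0(f,g)=fg$, and
\begin{equation}
[f,g]:=f*g-g*f\equiv-i\hbar\{f,g\}\mod\hbar^2 .
\label{commutator}
\end{equation}
(The sign is such that $\{q,p\}=1$ for $\omega=dq\wedge dp$.) Two products
are equivalent if they are intertwined by a series $1+\hbar B_1+\cdots$ of
differential operators.

The class $\theta$ is defined as follows; see \cite{fed,n-t1,n-t2}. The fiber
$\W_x$ of the Weyl bundle $\W$ consists of formal power series in $\hbar$ and
the linear functions on $T_x\M$, with the Moyal--Weyl product. Thus
$[\ell,\ell']=-i\hbar\{\ell,\ell'\}$ for linear $\ell$ and $\ell'$. Linear
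functions have degree $1$, and $\hbar$ has degree $2$. A Fedosov connection
is a flat, $\co[[\hbar]]$-linear connection $\nabla$ on $\W$ that obeys the
Leibniz rule and sends a linear section $\ell$ to the $1$-form $-\ell$ plus
terms of positive degree. Evaluation at $0\in T_x\M$ identifies its flat
sections with $\C^\infty(\M)[[\hbar]]$, and so defines a deformation
quantization. Up to equivalence, all of them arise in this way.

Trivialize $\W$ locally, using a complex frame of linear functions with
constant commutators. A symplectic connection on $\M$ then acts on $\W$ as
$d+[\hat\Gamma,\cdot\,]$, where $\hbar\hat\Gamma$ is a combination of
\emph{symmetrized} products of two linear functions. Every continuous
$\co[[\hbar]]$-linear derivation of $\W_x$ is the commutator with an element
of $\hbar^{-1}\W_x$, so
\begin{equation}
\nabla=d+[A,\cdot\,],\qquad A=\hat\Gamma+r .
\label{lift}
\end{equation}
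Here $r$ is a global $1$-form with values in $\hbar^{-1}\W$, to which we are
free to add a scalar $1$-form. Because $\nabla$ is flat, the curvature
$\Omega$ of the lift $d+A$ is a scalar $2$-form, and one sets
\begin{equation}
\theta:=\frac{[\Omega]}{2\pi i},\qquad \Omega:=dA+A\wedge A .
\label{theta}
\end{equation}
This class depends only on the equivalence class of the deformation
quantization, and determines it.

A product $*$ also comes with a flat bundle of algebras of its own. Let $J_x$
be the space of Taylor series at $x$ of elements of $\C^\infty(\M)[[\hbar]]$.
In a chart, $J_x=\co[[w,\bar w,\hbar]]$, where $w:=z-z(x)$ and $\bar w$ have
degree $1$. Being bidifferential, $*$ gives a product on $J_x$, in which each
coefficient of $u*v$ involves only finitely many coefficients of $u$ and $v$.
The Taylor expansions of functions are the flat sections of $J$ for the
canonical flat connection
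\begin{equation}
\nabla=d_0-dz^j\frac{\partial}{\partial w^j}
-d\bar z^j\frac{\partial}{\partial\bar w^j},
\label{jet}
\end{equation}
where $d_0$ differentiates the coefficients with respect to $x$. This obeys
the Leibniz rule for $*$, since it commutes with $\partial/\partial w^j$ and
$\partial/\partial\bar w^j$ and kills the Taylor expansions of the
coefficients of each $C_m$. Write $\ev:J_x\to\co[[\hbar]]$ for evaluation at
$x$.

\section{Comparison}
\label{comparison}
A deformation quantization $*$ is \emph{derived} from the maps $T_N$ if
\begin{equation}
\Bigl\lVert T_N(f)T_N(g)-\sum_{m=0}^kN^{-m}T_N[C_m(f,g)]\Bigr\rVert
=o(N^{-k})
\label{derived}
\end{equation}
for all $f$, $g$, and $k$. (For existence, see \cite{gui,k-s} and
\cite[Ch.~7]{m-m}.) The same definition applies to $Q_N$. The operator
$1+\hbar\Delta/2$ carries a product derived from $Q_N$ to an equivalent
product derived from $T_N$, so it is enough to treat the latter. Fix such a
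product.

Write $\approx$ between sequences of operators whose difference has norm
$O(N^{-k})$ for every $k$. By iterating Eq.~\eqref{derived}, any finite
product of Toeplitz operators has an expansion given by the $*$-product of
the functions. By \eqref{faithful}, two such products are related by
$\approx$ exactly when the $*$-products are equal.

\begin{lemma}\label{rules}
In any chart, if $f$ is a smooth function, $a$ a holomorphic function, and
$X$ a holomorphic vector field, then
\[
f*a=fa,\qquad f*(\hbar X\Phi)=f\,\hbar X\Phi-\hbar Xf .
\]
\end{lemma}

\begin{proof}
Let $P$ be either multiplication by $a$ or the operator
$\hbar\partial_j=\hbar\,\partial/\partial z^j$. Correspondingly, let $P'f$ be
$fa$ or $f\,\hbar\partial_j\Phi-\hbar\partial_jf$; this is a polynomial in
$\hbar$. Pairing with a holomorphic section and integrating by parts gives
\begin{equation}
\Pi(fPs)=T_N(P'f)s\qquad\text{for } f\in\C_c^\infty(U),\ s\in\HN .
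\label{parts}
\end{equation}

Given $x\in U$, choose $\psi,\chi\in\C^\infty_c(U)$ with $\psi=1$ near $x$
and $\chi=1$ near the support of $\psi$. For $s\in\HN$, the function $Ps$ is
holomorphic, so
\[
\norm{\db(\chi Ps)}^2=\int|\db\chi|^2\,|Ps|^2e^{-\Phi}d\lambda
=\langle T_N(q)s,s\rangle .
\]
In the first case $q=|a|^2|\db\chi|^2$. In the second,
$|\partial_js|^2=\partial_j\db_j|s|^2$ (no sum), and so
$q=\hbar^2e^{\Phi}\partial_j\db_j(|\db\chi|^2e^{-\Phi})$. Either way, $q$ is
a polynomial in $\hbar$ that vanishes near the support of $\psi$. Hence
$q*\psi=0$, and $T_N(q)T_N(\psi)\approx0$. For large $N$, Thm.~\ref{L2} gives
\[
\norm{(1-\Pi)\chi P\,T_N(\psi)}^2
\le\norm{T_N(q)T_N(\psi)}\,\norm{T_N(\psi)},
\]
and therefore
\[
\chi P\,T_N(\psi)\approx\Pi\chi P\,T_N(\psi)=T_N(P'\chi)\,T_N(\psi).
\]

Apply $\Pi f$ to both sides, for $f\in\C^\infty(\M)$, and use
Eq.~\eqref{parts} again:
\[
T_N[P'(f\chi)]\,T_N(\psi)\approx T_N(f)\,T_N(P'\chi)\,T_N(\psi).
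\]
Thus $P'(f\chi)*\psi=f*(P'\chi)*\psi$. Near $x$, this reads $P'f=f*(P'1)$,
which is the claim for $a$ and for $X=\partial_j$. For $X=a^j\partial_j$, use
$\hbar X\Phi=(\hbar\partial_j\Phi)*a^j$ and associativity.
\end{proof}

So $z^j$ and $\hbar\partial_j\Phi$ are canonically conjugate. To compare $J$
with $\W$, we need a version of these, centered at each point $x$, that
transforms linearly under a change of chart.

Choose a partition of unity $\rho_\nu$ subordinate to a finite atlas of
coordinates $z_\nu$, and for each $x$ define
\[
y:=\sum_\nu\rho_\nu(x)\,\bigl(z_\nu^k-z_\nu^k(x)\bigr)\,
\frac{\partial}{\partial z_\nu^k}\Big|_x .
\]
This is a holomorphic map from a neighborhood of $x$ to $T^{1,0}_x\M$. In any
chart, its components $y^j=w^j+O(w^2)$ are holomorphic coordinates near $x$.
Let $D\in J_x$ be the Taylor series of $\hbar\Phi$, keeping only the terms
that involve both $w$ and $\bar w$. This is Calabi's diastasis \cite{cal}; it
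is independent of the chart, since pluriharmonic functions have no such
terms. Define
\[
\eta_j:=\partial D/\partial y^j\in J_x .
\]
This differs from $\hbar\,\partial\Phi/\partial y^j$ by a series in $w$ and
$\hbar$ alone, so Lemma~\ref{rules} gives, for all $u\in J_x$,
\begin{equation}
u*y^j=uy^j,\qquad u*\eta_j=u\eta_j-\hbar\,\partial u/\partial y^j .
\label{right}
\end{equation}
In particular,
\begin{equation}
[y^j,y^k]=0,\qquad[\eta_j,\eta_k]=0,\qquad[\eta_j,y^k]=\hbar\delta_j^k .
\label{ccr}
\end{equation}
The series $y^j$ and $\eta_j$ vanish at $x$, and their linear terms are $w^j$
and $\hbar\Phi_{j\bar k}(x)\bar w^k$. By Eq.~\eqref{jet},
\begin{equation}
\ev(\nabla y^j)=-dz^j,\qquad
\ev(\nabla\eta_j)=-\hbar\Phi_{j\bar k}\,d\bar z^k .
\label{first}
\end{equation}

Let $Y^j:=dz^j$ and $E_j:=\phi_{j\bar k}\,d\bar z^k$, regarded as linear
functions on $T_x\M$. Modulo $\hbar$, these are the differentials of $y^j$
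and $\eta_j$ at $x$.

\begin{lemma}\label{weyl}
The assignment $Y^j\mapsto y^j$, $E_j\mapsto\eta_j$ defines a global
isomorphism $\W\cong J$ of bundles of algebras. It makes \eqref{jet} a
Fedosov connection whose deformation quantization is equivalent to $*$.
\end{lemma}

\begin{proof}
Consider the ordered monomials $\hbar^m\eta^\beta*y^\alpha$, where $\alpha$
and $\beta$ are multi-indices and powers are taken with $*$. By
Eq.~\eqref{right}, the term of lowest degree in such a monomial is the
ordinary monomial $\hbar^m(\phi_{j\bar k}(x)\bar w^k)^\beta w^\alpha$. Each
element of $J_x$ is therefore a unique formal sum of ordered monomials. The
same is true of $\W_x$, with $E$ and $Y$ in place of $\eta$ and $y$.

By Eq.~\eqref{commutator}, the order $\hbar$ part of Eq.~\eqref{ccr} at $x$
says that $Y$ and $E$ satisfy the same relations in $\W_x$. These relations
determine the products of ordered monomials. Matching monomials thus gives an
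algebra isomorphism, smooth in $x$, that preserves terms of lowest degree. It
is independent of the chart, because $Y^j$ and $y^j$ both transform as the
components of a vector at $x$, and $E_j$ and $\eta_j$ as those of a covector.

The connection \eqref{jet} is flat and Leibniz, and Eq.~\eqref{first} modulo
$\hbar$ is the remaining condition on a Fedosov connection. Its flat sections
are the Taylor expansions of functions, multiplied by $*$. Finally, carrying
the Taylor expansion of $f$ into $\W$ and evaluating at $0$ gives
$f+\hbar B_1f+\cdots$, where $B_m$ is a differential operator of order at
most $2m$. This is the required equivalence.
\end{proof}

\begin{theorem}[Hawkins]\label{main}
A deformation quantization derived from the Toeplitz or geometric
quantization of a compact K\"ahler manifold $\M$ has the class
\[
\theta=\frac{[\omega]}{2\pi\hbar}+c_1(L_0)+\tfrac12c_1(T\M).
\]
\end{theorem}

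\begin{proof}
Identify $\W$ with $J$ by Lemma~\ref{weyl}, and trivialize it over a chart by
the ordered monomials. Each $\eta_j$ lies in the ordinary ideal generated by
the $\bar w^k$, and the operations \eqref{right} preserve this ideal. Hence
\begin{equation}
\ev(\eta_j*u)=0\qquad\text{for all }u .
\label{vacuum}
\end{equation}
It follows that $\ev$ picks out the terms with $\alpha=\beta=0$, so it
commutes with $d$. Since $\Omega$ is scalar,
\[
\Omega=\ev(\Omega)=d\,\ev(A)+\ev(A\wedge A).
\]

For the first term, use the Levi-Civita connection in Eq.~\eqref{lift}. Its
matrix of $1$-forms $\Gamma^j_k$ on the holomorphic tangent bundle has trace
$\partial\log G$, and it acts by $Y^j\mapsto-\Gamma^j_kY^k$ and
$E_k\mapsto\Gamma^j_kE_j$. Therefore
\[
\hat\Gamma=-\tfrac1{2\hbar}\Gamma^j_k\,(\eta_j*y^k+y^k*\eta_j)
=-\tfrac1\hbar\Gamma^j_k\,\eta_j*y^k+\tfrac12\partial\log G .
\]
As $\ev$ is globally defined, we may replace $r$ by $r-\ev(r)$. Then
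$\ev(A)=\frac12\partial\log G$, and
\[
d\,\ev(A)=-\tfrac12\partial\db\log G .
\]

For the second term, Eq.~\eqref{jet} shows that $[A,y^j]=\nabla y^j$ does not
involve $\bar w$, so it is a series in $y$ and $\hbar$ alone. On ordered
monomials, $[\,\cdot\,,y^j]$ acts as $\hbar\,\partial/\partial\eta_j$. Thus
$A$ is at most linear in $\eta$:
\begin{equation}
\hbar A=a(y)+\eta_j*b^j(y),
\label{shape}
\end{equation}
where $a$ and $b^j$ are series in $y$ and $\hbar$ with $1$-forms as
coefficients. Taking commutators,
\[
\nabla y^j=b^j,\qquad
\nabla\eta_j=-\frac{\partial a}{\partial y^j}
-\eta_k*\frac{\partial b^k}{\partial y^j}.
\]
Equations \eqref{first} and \eqref{vacuum} now give $b^j(0)=-dz^j$ and
$\frac{\partial a}{\partial y^j}(0)=\hbar\Phi_{j\bar k}\,d\bar z^k$. In
$A\wedge A$, the terms beginning with $\eta$ are killed by $\ev$, and
$a\wedge a=0$. Only one term remains, and by Eq.~\eqref{right} it is
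\begin{align*}
\ev(A\wedge A)&=\hbar^{-2}\,\ev\bigl[(a*\eta_j)\wedge b^j\bigr]
=-\hbar^{-1}\frac{\partial a}{\partial y^j}(0)\wedge b^j(0)\\
&=\Phi_{j\bar k}\,d\bar z^k\wedge dz^j=-\partial\db\Phi .
\end{align*}

Adding the two terms and substituting Eq.~\eqref{Phi},
\[
\frac{\Omega}{2\pi i}=\frac{\omega}{2\pi\hbar}
+\frac i{2\pi}\partial\db\phi_0
+\frac12\Bigl(-\frac i{2\pi}\partial\db\log G\Bigr).
\]
The second term is the first Chern form of $L_0$, and the expression in
parentheses is the first Chern form of $T\M$.
\end{proof}

\end{document}
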